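\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\setlist[enumerate]{label=\textnormal{(\roman*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\rr{\mathbb R}
\def\cP{\mathcal P}
\def\cB{\mathcal B}
\def\cA{\mathcal A}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\si{\sigma}
\def\ve{\varepsilon}
\def\Om{\Omega}
\def\emp{\varnothing}
\def\bz{\mathbf z}
\def\by{\mathbf y}
\def\bq{\mathbf q}
\def\bn{\mathbf n}
\def\Oz{\Omega_{\mathbf z}}
\def\oQ{\overline Q}
\def\oR{\overline R}
\def\lez{\leqslant_{\mathbf z}}
\def\gez{\geqslant_{\mathbf z}}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\wt}{wt}
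\DeclareMathOperator{\rk}{rk}

\title[Ingleton type correlation inequalities]{Ingleton type correlation inequalities for $P$-partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Pak proved a multivariate generalization of Fishburn's inequality, which says that generating functions of $P$-partitions are log-supermodular, coefficient by coefficient. We extend their theorem from two shapes to five, and prove coefficientwise analogues of the inequalities of Ingleton and Kinser for subspace arrangements. These are not formal consequences of log-supermodularity. We then determine all balanced multiplicative inequalities for linear extensions and $P$-partitions: such an inequality holds for all posets if and only if its additive version holds for the width. Each of them holds coefficientwise after multiplication by a polynomial with nonnegative coefficients, and in general this multiplier cannot be omitted. The proofs use a cell transfer for three shapes and a fractional version of the Ahlswede--Daykin inequality.
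\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The dimension of a sum of subspaces is a submodular function, but it obeys further inequalities. The first was found by Ingleton \cite{Ing}, and an infinite family by Kinser \cite{Kin}. The correlation inequalities of Fishburn \cite{Fis}, Lam--Pylyavskyy \cite{LP07} and Chan--Pak \cite{CP23} are multiplicative analogues of submodularity. In this paper we show that the further inequalities have such analogues as well, and we describe all balanced inequalities of this form.

The story has a numerical side, which concerns linear extensions, and a coefficientwise side, which concerns generating functions. We introduce the two separately, and postpone the formal statements to Sections~\ref{s:LE} and~\ref{s:PP}.

\subsection*{Poset theoretic perspective}
Label the elements of a finite poset by independent uniform numbers in $[0,1]$, and let $f(A)$ be the probability that the labels increase on a subset~$A$. \emph{Fishburn's inequality} (Theorem~\ref{t:Fish}) says that $-\log f$ is submodular on lower ideals. Its proof uses the \emph{Ahlswede--Daykin \textup{(AD)} inequality} \cite{AD}. Chan and Pak \cite{CP23} extended it to differences of ideals and to order polynomials. More recently, they found the equality conditions of their generalized Fishburn inequality \cite[Thm~4.5]{CP26}, extending work of Brightwell.

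Our first result is that $-\log f$ satisfies Ingleton's inequality (Theorem~\ref{t:Ing}), and in fact every linear inequality that holds for real subspace arrangements (Theorem~\ref{t:rank}).

This leads to the question of which inequalities hold in general. We answer it for all comparisons of two products in which every element of the poset occurs equally often on both sides. The subsets need not be ideals, or even convex. Such an inequality holds for all posets if and only if the corresponding inequality between sums of widths does (Theorem~\ref{t:width}), and this is decided by an explicit linear program (Theorem~\ref{t:class}). We also give the equality conditions for all these inequalities (Theorem~\ref{t:eq}).

The closest precedent comes from optimization. \v{Z}ivn\'y, Cohen and Jeavons \cite{ZCJ} showed that functions defined by minimum cuts satisfy inequalities beyond submodularity, and their condition in four variables is a form of Ingleton's inequality. Their results concern minima, while ours concern counting. Our linear program is a fractional variant of the \emph{multimorphisms} they use.

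\subsection*{Algebraic combinatorics perspective}
The main theorem of Chan and Pak (Theorem~\ref{t:CP}) compares the multivariate order polynomials of two skew shapes in a poset with those of their join and meet. It was inspired by the \emph{cell transfer} injection of Lam and Pylyavskyy \cite{LP07}, who also proved that their differences are positive in the basis of fundamental quasisymmetric functions \cite{LP08}. For Young diagrams one has Schur positivity \cite{LPP}, which has recently been extended in several directions, see \cite{CCPS,LN}.

Our first main result (Theorem~\ref{t:five}) is a coefficientwise inequality for five arbitrary skew shapes in an arbitrary poset. When three of the shapes are empty, it gives the Chan--Pak theorem. Another specialization gives a coefficientwise Ingleton inequality. The same method proves all of Kinser's inequalities coefficientwise (Theorem~\ref{t:Kinser}), and all these differences are positive in the fundamental basis (Corollary~\ref{c:fund}). The new ingredient is a generating function of three shapes. It records a disconnection created by one cell transfer, which survives later transfers and allows a transfer in the opposite direction.

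It is natural to hope that every valid inequality holds coefficientwise. Our second main result (Theorem~\ref{t:class}) shows that this is true after both sides are multiplied by a suitable polynomial with nonnegative coefficients. Without the multiplier, it is true when the larger side has two factors, and false for three factors (Theorem~\ref{t:mult}).

\subsection*{Paper structure}
Section~\ref{s:not} contains the notation. We state the results on linear extensions in Section~\ref{s:LE}, and those on $P$-partitions in Section~\ref{s:PP}. In Section~\ref{s:cell} we develop the cell transfer for three shapes, and in Section~\ref{s:coef} we use it to prove the coefficientwise inequalities. The rest of the paper is independent of these two sections. Section~\ref{s:AD} gives the fractional AD inequality, Section~\ref{s:class} proves the classification, and Section~\ref{s:app} derives its consequences. Final remarks and open problems are in Section~\ref{s:fin}.

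\section{Background, definitions and notation}\label{s:not}

\subsection{Basic notation}
Let $[n]=\{1,\ldots,n\}$ and $\rr_+=[0,\infty)$. We write $X-Y$ for the difference of sets, and $Y+x$ for $Y\cup\{x\}$. For polynomials in variables $\bz$, we write $F\lez G$ if $G-F$ has nonnegative coefficients.

\subsection{Posets and shapes}
Throughout, $\cP=(X,\prec)$ is a finite poset, and subsets of $X$ carry the induced order. \emph{Connected components} refer to the comparability graph. We denote by $\wid(Y)$ the largest size of an antichain in~$Y$.

A \emph{shape} $\la=J/I$ is a pair of lower ideals $I\subseteq J$ of~$\cP$. Shapes form a distributive lattice, with
\[
J/I\vee J'/I':=(J\cup J')/(I\cup I'),\qquad J/I\wedge J'/I':=(J\cap J')/(I\cap I').
\]
We often write $\la\mu$ for the meet $\la\wedge\mu$. When a function of subsets is applied to a shape $J/I$, we mean its value at $J-I$. A list of shapes is a \emph{sunflower} with \emph{kernel} $\kappa$ if all pairwise meets are equal to~$\kappa$.

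\subsection{Linear extensions and $P$-partitions}
For $Y\subseteq X$, let $e(Y)$ be the number of linear extensions of $Y$, and let $f(Y):=e(Y)/|Y|!$. This is the probability described in the introduction, so $f(Y)\ge f(Y')$ for $Y\subseteq Y'$.

For an integer $t\ge0$, let $\PP(Y,t)$ be the set of \emph{$P$-partitions}, i.e.\ of weakly order-preserving maps $\si:Y\to\{0,\ldots,t\}$. Take a variable $z_{x,s}$ for each $x\in X$ and $0\le s\le t$, and define
\[
\Oz(Y)\,=\,\Oz(Y,t)\,:=\sum_{\si\in\PP(Y,t)}\ \prod_{x\in Y}z_{x,\si(x)}\,.
\]
In particular, $\Oz(\emp)=1$. The substitutions $z_{x,s}\gets q_x^s$ and $z_{x,s}\gets z_s$ give the polynomials $\Om_\bq(Y,t)$ and $\mathrm K(Y,t)$ studied in \cite{CP23}. Setting all variables to~$1$ gives the order polynomial $\Om(Y,t)$, and
\begin{equation}\label{eq:asy}
\Om(Y,t)\,\sim\,f(Y)\,t^{|Y|}\quad\text{as}\ \ t\to\infty.
\end{equation}

\subsection{Patterns}\label{ss:pat}
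To classify inequalities, we need a way to record their hypotheses. A \emph{pattern} consists of a finite set $T$ of \emph{types}, a reflexive relation $\to$ on~$T$, and two lists $Q_1,\ldots,Q_m$ and $R_1,\ldots,R_k$ of subsets of~$T$. We require the lists to be \emph{balanced}: for each $u\in T$, the sets
\[
Q(u):=\{i:u\in Q_i\}\quad\text{and}\quad R(u):=\{j:u\in R_j\}
\]
have the same size $d(u)$. Types with $d(u)=0$ play no role, and we discard them.

A \emph{poset over the pattern} is a finite poset with a map $\tau:X\to T$, such that $x\prec y$ implies $\tau(x)\to\tau(y)$. We write $\oQ_i:=\tau^{-1}(Q_i)$ and $\oR_j:=\tau^{-1}(R_j)$.

For example, a shape $J/I$ is the same as an order-preserving map $X\to\{0,1,2\}$, with fibers $I$, $J-I$ and $X-J$. Thus balanced inequalities between joins and meets of $n$ shapes are described by patterns on $\{0,1,2\}^n$ with the product order. If $u\to v$ for all $u,v\in T$, we obtain inequalities for arbitrary subsets.

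\section{Linear extensions}\label{s:LE}

\subsection{Fishburn's and Ingleton's inequalities}
Our starting point is the following result.

\begin{thm}[Fishburn \cite{Fis}]\label{t:Fish}
For all lower ideals $A,B$ of $\cP$, we have
\[
f(A)\,f(B)\ \le\ f(A\cup B)\,f(A\cap B).
\]
\end{thm}

Given lower ideals $A_1,\ldots,A_n$ and $S\subseteq[n]$, write $A_S:=\bigcup_{\ell\in S}A_\ell$.

\begin{thm}[Ingleton inequality for linear extensions]\label{t:Ing}
For all lower ideals $A_1,\ldots,A_4$ of~$\cP$, we have
\[
f(A_{13})\,f(A_{14})\,f(A_{23})\,f(A_{24})\,f(A_{34})\ \le\ f(A_3)\,f(A_4)\,f(A_{12})\,f(A_{134})\,f(A_{234}).
\]
\end{thm}

\begin{rem}\label{r:Vamos}
This is not a formal consequence of log-supermodularity. Indeed, define the V\'amos function on subsets of $[4]$ by $h(\emp)=0$, $h=2$ on singletons, $h=3$ on pairs other than $\{1,2\}$, and $h=4$ otherwise. It is increasing and submodular. If $f(A_S)$ is replaced with $2^{-h(S)}$, the two sides above become $2^{-15}$ and $2^{-16}$.
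\end{rem}

\subsection{Linear rank inequalities}
For subspaces $V_1,\ldots,V_n$ of a vector space, write $V_S:=\sum_{\ell\in S}V_\ell$. By Ingleton's inequality for subspaces \cite{Ing}, Theorem~\ref{t:Ing} is a special case of the next theorem. Many other examples can be found in \cite{DFZ,Kin}.

\begin{thm}\label{t:rank}
Let $S_1,\ldots,S_m,S'_1,\ldots,S'_k\subseteq[n]$. Suppose that $\sum_i\dim V_{S_i}\ge\sum_j\dim V_{S'_j}$ for all subspaces $V_1,\ldots,V_n$ of every finite-dimensional real vector space. Then, for all lower ideals $A_1,\ldots,A_n$ of $\cP$, we have
\[
\prod_{i=1}^m f(A_{S_i})\ \le\ \prod_{j=1}^k f(A_{S'_j}).
\]
\end{thm}

\subsection{All balanced inequalities}
We deduce Theorem~\ref{t:rank} from the following criterion, which is a part of Theorem~\ref{t:class} below.

\begin{thm}\label{t:width}
Fix a pattern. The inequality
\begin{equation}\label{eq:f}
\prod_{i=1}^m f(\oQ_i)\ \le\ \prod_{j=1}^k f(\oR_j)
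\end{equation}
holds for all posets over the pattern if and only if the same is true of the inequality
\begin{equation}\label{eq:w}
\sum_{i=1}^m\wid(\oQ_i)\ \le\ \sum_{j=1}^k\wid(\oR_j).
\end{equation}
\end{thm}

\section{$P$-partitions}\label{s:PP}

\subsection{The Chan--Pak inequality}
In our notation, the main results of \cite{CP23} read as follows.

\begin{thm}[Chan--Pak {\cite[Thms~4.9 and~4.10]{CP23}}]\label{t:CP}
For all shapes $\la,\mu$ and all $t\ge0$, we have
\[
\Om_\bq(\la,t)\,\Om_\bq(\mu,t)\ \leqslant_\bq\ \Om_\bq(\la\vee\mu,t)\,\Om_\bq(\la\wedge\mu,t),
\]
and the same coefficientwise inequality holds for the polynomials $\mathrm K$.
\end{thm}

The original statement has lower ideals $A,B$ and upper ideals $C,D$, and corresponds to $\la=(X-C)/A$ and $\mu=(X-D)/B$.

\subsection{Kinser's inequalities}
The case $n=4$ of the next theorem is a coefficientwise Ingleton inequality.

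\begin{thm}[multivariate Kinser inequalities]\label{t:Kinser}
Let $n\ge4$ and $t\ge0$, and let $\nu_1,\ldots,\nu_n$ be a sunflower of shapes. For a nonempty $S\subseteq[n]$, write $\nu_S:=\bigvee_{i\in S}\nu_i$ and $\langle S\rangle:=\Oz(\nu_S,t)$. Then
\[
\langle1,3\rangle\langle1,n\rangle\langle2,3\rangle\prod_{i=4}^n\langle2,i\rangle\langle i-1,i\rangle\ \ \lez\ \ \langle1,2\rangle\langle1,3,n\rangle\langle3\rangle\prod_{i=4}^n\langle i\rangle\langle2,i-1,i\rangle.
\]
\end{thm}

Kinser showed that the corresponding inequality for $n$ subspaces is independent of all inequalities for fewer subspaces \cite[Thm~1]{Kin}. In this sense, every $n$ gives a new inequality.

\subsection{Main results}
Our first main result needs no assumption on the shapes. Recall that juxtaposition denotes the meet.

\begin{thm}[five shapes inequality]\label{t:five}
Let $\la_1,\ldots,\la_5$ be shapes in a finite poset, and let
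\begin{align*}
\mu_1&:=\la_1\vee\la_2\vee\la_3\,,&\mu_4&:=\la_2\la_3\la_5\vee\la_1\la_2\la_4\la_5\,,\\
\mu_2&:=\la_1\la_3\vee\la_2\la_3\vee\la_4\vee\la_5\,,&\mu_5&:=\la_1\la_3\la_4\,,\\
\mu_3&:=\la_1\la_2\vee\la_4\la_5\vee\la_1\la_3\la_5\vee\la_2\la_3\la_4\,.
\end{align*}
Then, for all $t\ge0$, we have
\[
\prod_{i=1}^5\Oz(\la_i,t)\ \lez\ \prod_{i=1}^5\Oz(\mu_i,t).
\]
\end{thm}

\begin{proof}[Proof of \textup{[Theorem~\ref{t:five} $\Longrightarrow$ Theorem~\ref{t:CP}]}]
Take $\la_3=\la_4=\la_5=\emp/\emp$. Then $\mu_1=\la_1\vee\la_2$, $\mu_3=\la_1\wedge\la_2$, and $\mu_2=\mu_4=\mu_5=\emp/\emp$. Now specialize the variables.
\end{proof}

\begin{proof}[Proof of \textup{[Theorem~\ref{t:five} $\Longrightarrow$ Theorem~\ref{t:Kinser} for $n=4$]}]
Let the shapes $\la_i$ be $\nu_{13}$, $\nu_{14}$, $\nu_{34}$, $\nu_{23}$, $\nu_{24}$, in this order. Then the shapes $\mu_i$ are $\nu_{134}$, $\nu_{234}$, $\nu_{12}$, $\nu_4$, $\nu_3$.
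\end{proof}

By Remark~\ref{r:Vamos}, Theorem~\ref{t:five} is therefore not a formal consequence of Theorem~\ref{t:CP}.

For an injective labeling $\omega$ of $X$ by integers, let $K_\omega(Y)$ be the quasisymmetric generating function of $(Y,\omega)$-partitions, see \cite[\S7.19]{EC}. Skew Schur functions are a special case.

\begin{cor}\label{c:fund}
Replace $\Oz$ with $K_\omega$ in Theorem~\ref{t:Kinser} or Theorem~\ref{t:five}. Then the right side minus the left side is a nonnegative combination of fundamental quasisymmetric functions.
\end{cor}

We turn to the classification. A \emph{state} of a pattern is a pair $p=(u,U)$ with $u\in T$ and $U\subseteq Q(u)$. Define a reflexive relation on states by
\[
(u,U)\to(u',U')\quad\text{if}\quad u\to u'\ \ \text{and}\ \ U\cap Q(u')\subseteq U'.
\]
A \emph{certificate} assigns a number $\phi_j(u,U)\in[0,1]$ to each state $(u,U)$ and each $j\in R(u)$, so that
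\begin{equation}\label{eq:cert}
\sum_{j\in R(u)}\phi_j(u,U)=|U|,\qquad \phi_j(p)\le\phi_j(p')\ \ \text{if $p\to p'$ and both sides are defined.}
\end{equation}
This is a finite system of linear equations and inequalities. For a poset over the pattern and $t\ge0$, write
\[
F(\bz):=\prod_{i=1}^m\Oz(\oQ_i,t)\qquad\text{and}\qquad G(\bz):=\prod_{j=1}^k\Oz(\oR_j,t).
\]

\begin{thm}[classification]\label{t:class}
For every pattern, the following are equivalent:
\begin{enumerate}
\item inequality \eqref{eq:f} holds for all posets over the pattern;
\item inequality \eqref{eq:w} holds for all posets over the pattern;
\item the pattern has a certificate;
\item for all posets over the pattern, all $t\ge0$ and all nonnegative real $\bz$, we have $F(\bz)\le G(\bz)$;
\item for every poset over the pattern and every $t\ge0$, there is a nonzero polynomial $M\gez0$ such that $MF\lez MG$.
\end{enumerate}
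\end{thm}

We call such patterns \emph{valid}. The next result shows that (v) cannot be strengthened to $F\lez G$.

\begin{thm}\label{t:mult}
For valid patterns with $k\le2$, we always have $F\lez G$. For a certain valid pattern with $m=2$ and $k=3$, this fails for a poset on six elements, even after the substitution $z_{x,s}\gets q_x^s$.
\end{thm}

Finally, equality occurs only when the two sides consist of the same pieces. For the generalized Fishburn inequality, equality conditions were obtained in \cite{CP26} by a different method.

\begin{thm}[equality conditions]\label{t:eq}
Consider a poset over a valid pattern. Fix $t\ge1$ and positive real numbers $\bz=(z_{x,s})$. The following are equivalent:
\begin{enumerate}
\item inequality \eqref{eq:f} is an equality;
\item $F(\bz)=G(\bz)$;
\item the connected components of $\oQ_1,\ldots,\oQ_m$ and those of $\oR_1,\ldots,\oR_k$ form the same multiset of subsets of~$X$.
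\end{enumerate}
\end{thm}

\section{Cell transfer for three shapes}\label{s:cell}

\subsection{Tableaux and clusters}
Fix $\cP$ and $t\ge0$. Order the set $X\times\{-1,0,\ldots,t\}$ by letting $(x,s)\preccurlyeq(y,s')$ if $x\preccurlyeq y$ and $s\ge s'$. A \emph{tableau} is a lower ideal $a$ of this poset. Equivalently, it is a chain $a_{-1}\subseteq a_0\subseteq\ldots\subseteq a_t$ of lower ideals of $\cP$, where $a_s:=\{x:(x,s)\in a\}$. Its \emph{shape} is $a_t/a_{-1}$.

Let $\partial:=X\times\{-1,t\}$. In this section we identify a shape $J/I$ with the subset $(I\times\{-1\})\cup(J\times\{t\})$ of~$\partial$. Then joins and meets are unions and intersections, and the shape of $a$ is $a\cap\partial$.

Tableaux of shape $J/I$ are in bijection with $\PP(J-I,t)$, via $\si(x):=\min\{s:x\in a_s\}$. Put $z_{x,-1}=z_{x,t+1}:=1$, and define
\[
\wt(a):=\prod_{(x,s)\in a}\frac{z_{x,s}}{z_{x,s+1}}\,.
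\]
The product telescopes to $\prod_{x\in J-I}z_{x,\si(x)}$. Thus $\Oz(\la)$ is the total weight of tableaux of shape~$\la$. The weight of a tuple of tableaux is the product of their weights.

The \emph{clusters} of a pair of tableaux $(a,b)$ are the connected components of their symmetric difference. Since $a$ and $b$ are lower ideals, no element of $a-b$ is comparable to an element of $b-a$. Hence every cluster lies in $a-b$ or in $b-a$.

The union of $a\cap b$ with any set of clusters is a tableau. Indeed, an element below an element of a cluster lies in $a\cup b$, so it is either in $a\cap b$ or in the same cluster. We may therefore \emph{move} any set of clusters from one tableau of the pair to the other. This preserves the union, the intersection, the clusters and the weight of the pair.

The following lemma is a form of the Lam--Pylyavskyy cell transfer \cite{LP07}. What matters for us is its monotonicity.

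\begin{lemma}\label{l:cell}
Let $\la,\mu$ be shapes. There is a weight-preserving injection $(a,b)\mapsto(a',b')$ from pairs of tableaux of shapes $(\la,\mu)$ to pairs of shapes $(\la\vee\mu,\la\mu)$, such that $a'\supseteq a$ and $b'\subseteq b$.
\end{lemma}

\begin{proof}
We have $(b-a)\cap\partial=\mu-\la$. Move all clusters that meet $\mu-\la$ from $b$ to~$a$. The new pair has the required shapes. It has the same clusters, so we recover $(a,b)$ by moving back those that meet $\mu-\la$.
\end{proof}

\subsection{The statement}
Let $(\la,\mu,\nu)$ be a sunflower. Define $\Oz(\la\mid\mu\mid\nu)$ to be the total weight of pairs of tableaux $(a,b)$ of shapes $(\la\vee\mu,\nu)$, such that
\begin{equation}\label{eq:sep}
\text{no connected component of $a-b$ meets both $\la$ and $\mu$.}
\end{equation}

\begin{thm}[cell transfer for three shapes]\label{t:three}
The polynomial $\Oz(\la\mid\mu\mid\nu)$ is symmetric in its three arguments. For all shapes $\la,\mu$, we have
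\begin{equation}\label{eq:in}
\Oz(\la)\,\Oz(\mu)\ =\ \Oz(\la\mid\mu\mid\la\mu).
\end{equation}
For every sunflower $(\la,\mu,\nu)$ and every shape $\rho$, we have
\begin{align}
\Oz(\la\mid\mu\mid\nu)\ &\lez\ \Oz(\la\vee\mu)\,\Oz(\nu),\label{eq:out}\\
\Oz(\la\mid\mu\mid\nu)\,\Oz(\rho)\ &\lez\ \Oz(\la\vee\mu\rho\mid\mu\vee\la\rho\mid\nu\vee\rho)\,\Oz(\nu\rho),\label{eq:up}\\
\Oz(\la\mid\mu\mid\nu)\,\Oz(\rho)\ &\lez\ \Oz(\la\rho\mid\mu\rho\mid\nu)\,\Oz(\la\vee\mu\vee\rho).\label{eq:down}
\end{align}
\end{thm}

If $\kappa$ is the kernel of $(\la,\mu,\nu)$, then by distributivity the new triples in \eqref{eq:up} and \eqref{eq:down} are sunflowers, with kernels $\kappa\vee\la\rho\vee\mu\rho$ and $\kappa\rho$, respectively.

\subsection{The proof}
Call the disjoint sets $\la-\kappa$, $\mu-\kappa$, $\nu-\kappa$ the \emph{petals}. For a pair $(a,b)$ of shapes $(\la\vee\mu,\nu)$, the set $(a-b)\cap\partial$ is the union of the first two petals, and $(b-a)\cap\partial$ is the third. Thus \eqref{eq:sep} says that no cluster meets two petals. For such a pair, move the clusters that meet $\mu-\kappa$ from $a$ to~$b$. We obtain a pair of shapes $(\la,\nu\vee\mu)$ in which no cluster meets two petals, and this operation is a bijection. Therefore, $\Oz(\la\mid\mu\mid\nu)=\Oz(\nu\mid\mu\mid\la)$. Symmetry in the first two arguments is clear, so we have full symmetry.

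By symmetry, the right side of \eqref{eq:in} equals $\Oz(\la\mid\la\mu\mid\mu)$. Here the second petal is empty, so all pairs of shapes $(\la,\mu)$ are counted. This proves \eqref{eq:in}. Inequality \eqref{eq:out} follows by dropping condition \eqref{eq:sep}.

The left sides of \eqref{eq:up} and \eqref{eq:down} count triples $(a,b,c)$ of shapes $(\la\vee\mu,\nu,\rho)$ that satisfy \eqref{eq:sep}. Observe that \eqref{eq:sep} is preserved when $a-b$ is replaced with a subset.

To prove \eqref{eq:up}, keep $a$ and apply Lemma~\ref{l:cell} to $(b,c)$. We obtain $b'\supseteq b$ of shape $\nu\vee\rho$, and $c'$ of shape $\nu\rho$. The shape of $a$ is $\la\vee\mu=(\la\vee\mu\rho)\vee(\mu\vee\la\rho)$. The set $a-b'$ is contained in $a-b$ and is disjoint from~$\rho$. Hence none of its components meets both $\la\vee\mu\rho$ and $\mu\vee\la\rho$, and the triple $(a,b',c')$ is counted on the right side.

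To prove \eqref{eq:down}, keep $b$ and apply Lemma~\ref{l:cell} to $(c,a)$. We obtain $c'$ of shape $\la\vee\mu\vee\rho$, and $a'\subseteq a$ of shape $\la\rho\vee\mu\rho$. Since $a'-b\subseteq a-b$, no component of $a'-b$ meets both $\la\rho$ and $\mu\rho$. Thus $(a',b,c')$ is counted on the right side.

Both maps are weight-preserving injections, which completes the proof. \qed

\section{Proof of the coefficientwise inequalities}\label{s:coef}

We use the symmetry in Theorem~\ref{t:three} without further mention.

\subsection{Proof of Theorem~\ref{t:five}}
Let $\al:=\la_1\la_3$, $\be:=\la_2\la_3$ and $\ga:=\la_1\la_2$. By \eqref{eq:in} and \eqref{eq:down}, we have
\[
\Oz(\la_1)\,\Oz(\la_2)\,\Oz(\la_3)\ =\ \Oz(\la_1\mid\la_2\mid\ga)\,\Oz(\la_3)\ \lez\ \Oz(\al\mid\be\mid\ga)\,\Oz(\mu_1).
\]
Two applications of \eqref{eq:up} give
\begin{align*}
\Oz(\be\mid\ga\mid\al)\,\Oz(\la_4)\ &\lez\ \Oz(\be'\mid\ga'\mid\al')\,\Oz(\al\la_4),\\
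\Oz(\al'\mid\ga'\mid\be')\,\Oz(\la_5)\ &\lez\ \Oz(\al''\mid\ga''\mid\be'')\,\Oz(\be'\la_5),
\end{align*}
where
\begin{align*}
\al'&=\al\vee\la_4\,,&\be'&=\be\vee\ga\la_4\,,&\ga'&=\ga\vee\be\la_4\,,\\
\al''&=\al'\vee\ga'\la_5\,,&\be''&=\be'\vee\la_5\,,&\ga''&=\ga'\vee\al'\la_5\,.
\end{align*}
Finally, \eqref{eq:out} gives $\Oz(\al''\mid\be''\mid\ga'')\lez\Oz(\al''\vee\be'')\,\Oz(\ga'')$. It remains to note that $\al\la_4=\mu_5$, $\be'\la_5=\mu_4$, and
\[
\al''\vee\be''=\al\vee\be\vee\la_4\vee\la_5=\mu_2\,,\qquad\ga''=\ga\vee\be\la_4\vee\al\la_5\vee\la_4\la_5=\mu_3\,.
\]
Applying the four inequalities in turn proves the theorem. \qed

\subsection{Proof of Theorem~\ref{t:Kinser}}
Let $\nu_\emp$ be the kernel. The map $S\mapsto\nu_S$ takes unions to joins and intersections to meets. Write $\langle S\mid S'\mid S''\rangle:=\Oz(\nu_S\mid\nu_{S'}\mid\nu_{S''})$. By \eqref{eq:in} and \eqref{eq:down}, we have
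\[
\langle2,4\rangle\langle3,4\rangle\langle2,3\rangle\ =\ \langle2,4\mid3,4\mid4\rangle\langle2,3\rangle\ \lez\ \langle2\mid3\mid4\rangle\langle2,3,4\rangle.
\]
For $i=5,\ldots,n$, inequalities \eqref{eq:up} and \eqref{eq:down} give, respectively,
\begin{align*}
\langle2\mid3\mid i-1\rangle\langle i-1,i\rangle\ &\lez\ \langle2\mid3\mid i-1,i\rangle\langle i-1\rangle,\\
\langle2\mid i-1,i\mid3\rangle\langle2,i\rangle\ &\lez\ \langle2\mid i\mid3\rangle\langle2,i-1,i\rangle.
\end{align*}
We finish by using \eqref{eq:up} twice and \eqref{eq:out} once:
\begin{align*}
\langle2\mid n\mid3\rangle\langle1,3\rangle\ &\lez\ \langle2\mid n\mid1,3\rangle\langle3\rangle,\\
\langle2\mid1,3\mid n\rangle\langle1,n\rangle\ &\lez\ \langle1,2\mid1,3\mid1,n\rangle\langle n\rangle,\\
\langle1,3\mid1,n\mid1,2\rangle\ &\lez\ \langle1,3,n\rangle\langle1,2\rangle.
\end{align*}
Each step starts from the triple produced by the previous one. The other factors used are exactly those on the left side of the theorem, and the other factors produced are exactly those on the right side. \qed

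\subsection{Proof of Corollary~\ref{c:fund}}
Let $Y_1,\ldots,Y_m\subseteq X$ have total size~$N$. The product $\prod_iK_\omega(Y_i)$ is the generating function of the disjoint union of the posets $Y_i\times\{i\}$, labeled by $(\omega(x),i)$ in lexicographic order. By \cite[\S7.19]{EC}, it is a sum of fundamental functions, indexed by the descent sets of the linear extensions $(x_1,i_1),\ldots,(x_N,i_N)$ of this union.

The number of such linear extensions with a given word $w=x_1\cdots x_N$ is the coefficient $c_w$ of $z_{x_1,1}\cdots z_{x_N,N}$ in $\prod_i\Oz(Y_i,N)$. Entries in a maximal run of equal letters of $w$ have distinct second coordinates, and can be permuted freely. The average $L_w$ of the fundamental functions over all these permutations depends only on $w$ and~$\omega$. Hence $\prod_iK_\omega(Y_i)=\sum_wc_wL_w$. The two theorems compare the coefficients $c_w$, and the result follows. \qed

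\section{Fractional AD inequality}\label{s:AD}

\subsection{The statement}
The next theorem is in the spirit of the AD inequality and its extension to $2m$ functions by Rinott--Saks \cite{RS} and Aharoni--Keich \cite{AK}. There the values at each coordinate are sorted. Here they may be redistributed in any way, even fractionally.

Let $V$ be a finite set with subsets $V_1,\ldots,V_m$ and $W_1,\ldots,W_k$. For each $v\in V$ and $U\subseteq\{i:v\in V_i\}$, suppose we are given numbers $\phi_j(v,U)\in[0,1]$ with sum $|U|$, indexed by those $j$ for which $v\in W_j$. Let $\theta$ be uniform in $(0,1)$. For a tuple $\xi=(\xi^1,\ldots,\xi^m)$ with $\xi^i\in\{0,1\}^{V_i}$, define random vectors $\eta^j\in\{0,1\}^{W_j}$ by
\[
U_v:=\{i:v\in V_i\,,\ \xi^i_v=1\},\qquad\eta^j_v:=\mathbf 1\{\theta<\phi_j(v,U_v)\}.
\]

\begin{thm}[fractional AD inequality]\label{t:AD}
Let $\al_i:\{0,1\}^{V_i}\to\rr_+$ and $\be_j:\{0,1\}^{W_j}\to\rr_+$ be functions, none identically zero. With the convention $\log0=-\infty$, suppose that
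\begin{equation}\label{eq:hyp}
\sum_i\log\al_i(\xi^i)\ \le\ \mathbb E\,\sum_j\log\be_j(\eta^j)\quad\text{for every }\xi.
\end{equation}
For $h\in\rr^V$, let
\[
\Delta(h):=\sum_j\log\sum_{\zeta\in\{0,1\}^{W_j}}\be_j(\zeta)\,e^{h\cdot\zeta}\ -\ \sum_i\log\sum_{\zeta\in\{0,1\}^{V_i}}\al_i(\zeta)\,e^{h\cdot\zeta}.
\]
Then $\,0\le\Delta(h')\le e^{\|h'-h\|_1}\Delta(h)\,$ for all $h,h'\in\rr^V$.
\end{thm}

\subsection{The proof}
We write a sum as an average of maxima, one coordinate at a time. This is the Gumbel-max method, see Hazan--Jaakkola \cite{HJ}. Let $g(r):=e^r/(1+e^r)^2$ be the logistic density. For all $x,y\ge0$, we have
\begin{equation}\label{eq:log}
\log(x+y)\ =\ \int_\rr\log\max\{x,e^ry\}\ g(r)\,dr.
\end{equation}
For $x=0$, this holds because $g$ has mean zero. For $x>0$, the two sides agree at $y=0$, and both have derivative $1/(x+y)$ in~$y$.

Since $\mathbb E\sum_j\eta^j_v=|U_v|=\sum_i\xi^i_v$, condition \eqref{eq:hyp} is preserved when all functions are multiplied by $e^{h\cdot\zeta}$. Fix $v\in V$ and $r\in\rr$. If $v\in V_i$, write the coordinate $v$ last, and let
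\[
\al_i^{[r]}(\zeta):=\max\{\al_i(\zeta,0),\ e^r\al_i(\zeta,1)\}.
\]
Otherwise, let $\al_i^{[r]}:=\al_i$. Define $\be_j^{[r]}$ in the same way.

These functions satisfy \eqref{eq:hyp} on $V-\{v\}$. To see this, take a tuple on $V-\{v\}$, and extend it by choosing each $\xi^i_v$ to attain the maximum. Apply \eqref{eq:hyp} to the functions multiplied by $e^{r\zeta_v}$, and bound each term on the right by $\log\be_j^{[r]}$. The coordinates of $\eta^j$ other than $v$ do not depend on the extension, so this is the required inequality.

Now integrate against $g(r)\,dr$, noting that the expectation is a finite sum. By \eqref{eq:log}, condition \eqref{eq:hyp} is preserved when we sum all functions over the coordinate~$v$. Summing over all coordinates gives $\Delta(0)\ge0$, and hence $\Delta(h)\ge0$ for all~$h$.

For the upper bound, it suffices to treat the case when $h=0$ and $h'$ has a single nonzero coordinate $h'_v=s$. First sum over all coordinates other than~$v$. The resulting $\al_i^{[r]}$ and $\be_j^{[r]}$ are positive constants, and we have shown that
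\[
\delta(r):=\sum_j\log\be_j^{[r]}-\sum_i\log\al_i^{[r]}\ \ge\ 0.
\]
Since $|(\log g)'|\le1$, formula \eqref{eq:log} gives
\[
\Delta(h')\,=\int\delta(r)\,g(r-s)\,dr\ \le\ e^{|s|}\int\delta(r)\,g(r)\,dr\,=\,e^{|s|}\Delta(0).
\]
This completes the proof. \qed

\subsection{Application to $P$-partitions}\label{ss:AD-PP}
Consider a poset over a pattern with a certificate~$\phi$. Take $V:=X\times[t]$, $V_i:=\oQ_i\times[t]$ and $W_j:=\oR_j\times[t]$. For $v=(x,s)$, let $\tau(v):=\tau(x)$ and $\phi_j(v,U):=\phi_j(\tau(v),U)$. Write $(x,s)\Rightarrow(y,s')$ if $x\preccurlyeq y$ and $s\ge s'$.

Encode a $P$-partition $\si$ by the vector $\zeta_{x,s}:=\mathbf 1\{\si(x)\ge s\}$. The vectors so obtained are exactly those with $\zeta_v\le\zeta_w$ whenever $v\Rightarrow w$. Let $\al_i$ and $\be_j$ be the indicator functions of $\PP(\oQ_i,t)$ and $\PP(\oR_j,t)$. If all $\xi^i$ are $P$-partitions, then $v\Rightarrow w$ implies $(\tau(v),U_v)\to(\tau(w),U_w)$. By \eqref{eq:cert}, all $\eta^j$ are then $P$-partitions as well. Thus \eqref{eq:hyp} holds.

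For positive $\bz$, put $h_{x,s}:=\log(z_{x,s}/z_{x,s-1})$. The factors $z_{x,0}$ cancel since the pattern is balanced, so $\Delta(h)=\log\big(G(\bz)/F(\bz)\big)$. We conclude that, for all positive $\by$ and $\bz$,
\begin{equation}\label{eq:Har}
0\ \le\ \log\frac{G(\by\bz)}{F(\by\bz)}\ \le\ H(\by)\,\log\frac{G(\bz)}{F(\bz)}\,,\qquad H(\by):=\exp\sum_{(x,s)\in V}\Big|\log\frac{y_{x,s}}{y_{x,s-1}}\Big|,
\end{equation}
where $\by\bz$ is the coordinatewise product.

\section{Proof of the classification}\label{s:class}

In this section we prove Theorem~\ref{t:class}, and hence Theorem~\ref{t:width}. The implication (v)~$\Rightarrow$~(iv) holds by continuity, since $M(\bz)>0$ for positive~$\bz$. The implication (iv)~$\Rightarrow$~(i) follows from \eqref{eq:asy}, since the pattern is balanced. It remains to prove that each of (i) and (ii) implies (iii), and that (iii) implies (ii) and~(v).

\subsection{Test posets}
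Let $\cB$ be the poset with two elements $p^-$ and $p^+$ of type $u$ for every state $p=(u,U)$, and with relations $p^-\prec p'^{\,+}$ for all $p\to p'$. For a vector $\bn=(n_x)_{x\in\cB}$ of positive integers, replace each $x\in\cB$ with an antichain of $n_x$ copies. The result is a poset over the pattern. Denote by $Y(\bn)$ the set of all copies of elements of $Y\subseteq\cB$. In this and the next two subsections, $\oQ_i$ and $\oR_j$ are subsets of~$\cB$.

Let $C(Y)$ be the polytope of all $c\in[0,1]^\cB$ that vanish outside $Y$ and satisfy $c(x)+c(y)\le1$ for $x\prec y$. This is the \emph{chain polytope} of $Y$, and its vertices are the indicator vectors of antichains in $Y$, see \cite{Sta}. By the definition of the relation on states, the set
\[
E_i:=\{(u,U)^-:i\in U\}\ \cup\ \{(u,U)^+:i\in Q(u)-U\}
\]
is an antichain in $\oQ_i$. For $p=(u,U)$, the element $p^-$ lies in exactly $|U|$ of these antichains, and $p^+$ lies in exactly $d(u)-|U|$ of them.

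\subsection{Proof of (ii) $\Rightarrow$ (iii)}
The width of $Y(\bn)$ is the maximum of $\bn\cdot c$ over $c\in C(Y)$. Hence \eqref{eq:w} gives
\[
\bn\cdot\sum_i\mathbf 1_{E_i}\ \le\ \sum_j\max_{c\in C(\oR_j)}\bn\cdot c.
\]
By homogeneity and continuity, this holds for all $\bn\in\rr_+^\cB$. By the separation theorem, there are $c_j\in C(\oR_j)$ with $\sum_jc_j\ge\sum_i\mathbf 1_{E_i}$ coordinatewise. For $p=(u,U)$, we thus have
\[
\sum_{j\in R(u)}c_j(p^-)\ge|U|,\qquad\sum_{j\in R(u)}c_j(p^+)\ge d(u)-|U|,\qquad c_j(p^-)+c_j(p^+)\le1\ \ \text{for }j\in R(u).
\]
Since $|R(u)|=d(u)$, all of these are equalities. Let $\phi_j(p):=c_j(p^-)$. If $p\to p'$ and both values are defined, then $\phi_j(p)\le1-c_j(p'^{\,+})=\phi_j(p')$. Thus $\phi$ is a certificate. \qed

\subsection{Proof of (i) $\Rightarrow$ (iii)}
Give the elements of $Y(\bn)$ independent uniform labels in $[0,1]$. Let $c(p^-)$ be the largest label of a copy of $p^-$, and let $1-c(p^+)$ be the smallest label of a copy of~$p^+$. Up to a null event, the labels are increasing if and only if $c\in C(Y)$. Therefore,
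\[
f(Y(\bn))=\int_{C(Y)}\ \prod_{x\in Y}n_x\,c(x)^{n_x-1}\,dc.
\]
Laplace's method now gives
\[
\lim_{N\to\infty}\frac1N\log f(Y(N\bn))\ =\ \max_{c\in C(Y)}\ \sum_{x\in Y}n_x\log c(x),
\]
compare the entropy estimates of Kahn and Kim \cite{KK}.

Fix $0<\ve<1$, and let $a:=(1-\ve)/2$ and $b:=(1+\ve)/2$. The vector equal to $b$ on $E_i$ and to $a$ on $\oQ_i-E_i$ lies in $C(\oQ_i)$. For $p=(u,U)$ and $d=d(u)$, let
\[
\pi(p^-):=b^{|U|}a^{d-|U|},\qquad\pi(p^+):=a^{|U|}b^{d-|U|}.
\]
By (i) and the limit above, for all $\bn\in\rr_+^\cB$ we have
\[
\sum_xn_x\log\pi(x)\ \le\ \max\ \sum_xn_x\sum_{j\in R(\tau(x))}\log c_j(x),
\]
where the maximum is over all choices of $c_j\in C(\oR_j)$. Consider the set of $w\in\rr^\cB$ such that, for some such choice, $w(x)\le\sum_{j\in R(\tau(x))}\log c_j(x)$ for all~$x$. It is nonempty, closed, convex and closed downward. By the separation theorem, it contains $\log\pi$. In other words, there are $c_j\in C(\oR_j)$ such that
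\begin{equation}\label{eq:prod}
\prod_{j\in R(u)}c_j(p^\pm)\ \ge\ \pi(p^\pm)\quad\text{for all }p=(u,U).
\end{equation}

For $j\in R(u)$, write $c_j(p^-)=a+\ve\phi^-_j(p)$ and $c_j(p^+)=b-\ve\phi^+_j(p)$. The definition of the chain polytope gives
\begin{equation}\label{eq:mon}
\phi^-_j(p)\le\phi^+_j(p')\quad\text{if $p\to p'$ and both sides are defined.}
\end{equation}
We have $d\,\pi(p^-)^{1/d}=da+\ve|U|+O(\ve^2)$ and $d\,\pi(p^+)^{1/d}=db-\ve|U|+O(\ve^2)$. Thus \eqref{eq:prod} and the AM--GM inequality give
\begin{equation}\label{eq:sum}
\sum_j\phi^-_j(p)\ge|U|-O(\ve),\qquad\sum_j\phi^+_j(p)\le|U|+O(\ve).
\end{equation}

When $U=\emp$, the AM--GM inequality gives $\sum_jc_j(p^-)\ge da$ and $\sum_jc_j(p^+)\ge db$. These sums add up to at most $d$, so both are cases of equality, and $\phi_j^\pm(u,\emp)=0$. In the same way, $\phi_j^\pm(u,Q(u))=1$. Since $(u,\emp)\to(u,U)\to(u,Q(u))$, inequality \eqref{eq:mon} gives $\phi_j^+(p)\ge0$ and $\phi_j^-(p)\le1$ for every~$p$.

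Together with \eqref{eq:sum}, this shows that all $\phi_j^\pm(p)$ stay bounded as $\ve\to0$. Pass to a convergent subsequence. In the limit, $\phi_j^-(p)\le\phi_j^+(p)$ and $\sum_j\phi_j^-(p)\ge|U|\ge\sum_j\phi_j^+(p)$. Hence $\phi^-=\phi^+$, and this common value is a certificate. \qed

\subsection{Proof of (iii) $\Rightarrow$ (ii)}
Take any poset over the pattern, and let $A_i$ be a largest antichain in $\oQ_i$. For $x\in X$, let
\[
U_x:=\{i\in Q(\tau(x)):y\preccurlyeq x\text{ for some }y\in A_i\},
\]
and define $U'_x$ in the same way with $y\prec x$. Then $|U_x|-|U'_x|$ is the number of $i$ with $x\in A_i$. For $x\in\oR_j$, put $c_j(x):=\phi_j(\tau(x),U_x)-\phi_j(\tau(x),U'_x)$. By \eqref{eq:cert}, the sum of all $c_j(x)$ is $\sum_i|A_i|$.

If $x\prec y$, then $(\tau(x),U_x)\to(\tau(y),U'_y)$. By telescoping, the sum of $c_j$ along a chain in $\oR_j$ is at most~$1$. By Dilworth's theorem, $\oR_j$ can be partitioned into $\wid(\oR_j)$ chains. This gives \eqref{eq:w}. \qed

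\subsection{Proof of (iii) $\Rightarrow$ (v)}
Write $D:=G-F=\sum_{a\in\cA}c_a\bz^a$, with all $c_a\ne0$. We may assume that $\cA\ne\emp$. Note that $D$ is homogeneous.

For $H\ge1$ and $r\ge0$, we have $1-e^{-Hr}\le H(1-e^{-r})$. Since $D=G\cdot(1-F/G)$, inequality \eqref{eq:Har} gives a constant $C_1$ such that
\[
0\le D(\by\bz)\le C_1D(\bz)\quad\text{for all positive $\bz$ and all $\by$ with entries in $[1,2]$.}
\]
The numbers $c_a\bz^a$ are the coefficients of the polynomial $\by\mapsto D(\by\bz)$. All norms on polynomials of bounded degree are equivalent, so there is a constant $C_2>0$ such that
\begin{equation}\label{eq:dom}
\sum_{a\in\cA}\bz^a\ \le\ C_2\,D(\bz)\quad\text{for all positive }\bz.
\end{equation}

At this point one could apply a theorem of Handelman \cite{Han}. We give a short deduction from two standard facts. Take variables $w=(w_a)_{a\in\cA}$, let $s(w):=\sum_aw_a$, and let $\Sigma$ be the simplex $\{w\ge0:s(w)=1\}$. Let $\mathcal I$ be the kernel of the substitution $w_a\gets\bz^a$, which is a homogeneous ideal.

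\smallskip
\noindent$\circ$ Every zero of $\mathcal I$ in $\Sigma$ is a limit of points $(\bz^a)_{a\in\cA}$ with $\bz$ positive \cite[Thm~3.2]{GMS}.

\noindent$\circ$ If a homogeneous polynomial $\Psi$ is positive on $\Sigma$, then $s^N\Psi$ has nonnegative coefficients for some~$N$ (P\'olya's theorem \cite[\S2.24]{HLP}).
\smallskip

By \eqref{eq:dom} and the first fact, the linear form $\ell(w):=\sum_ac_aw_a$ is positive at all zeros of $\mathcal I$ in~$\Sigma$. Multiply homogeneous generators of $\mathcal I$ by powers of $s$, to obtain polynomials $b_1,\ldots,b_r$ of the same degree $n\ge1$. By compactness, the polynomial $\Psi:=s^{2n-1}\ell+C\sum_ib_i^2$ is positive on $\Sigma$ for large~$C$. Apply P\'olya's theorem and substitute $w_a\gets\bz^a$. The $b_i$ vanish, and we obtain
\[
\Big(\sum_{a\in\cA}\bz^a\Big)^{N+2n-1}D\ \gez\ 0.
\]
This completes the proof of Theorem~\ref{t:class}. \qed

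\section{Applications of the classification}\label{s:app}

\subsection{Proof of Theorem~\ref{t:rank}}
For $x\in X$, let
\[
\delta_x:=|\{i:x\in A_{S_i}\}|-|\{j:x\in A_{S'_j}\}|.
\]
Taking $V_\ell=\rr$ if $x\in A_\ell$ and $V_\ell=0$ otherwise, we see that $\delta_x\ge0$. Let $N_x:=\{y\in X:y\not\succcurlyeq x\}$. Both $N_x$ and $N_x+x$ are lower ideals.

Consider the pattern with $T=X$ and the relation~$\preccurlyeq$. Its first list consists of the $A_{S_i}$ and $\delta_x$ copies of each~$N_x$. Its second list consists of the $A_{S'_j}$ and $\delta_x$ copies of each $N_x+x$. These lists are balanced. Since $f(N_x+x)\le f(N_x)$, it suffices to show that the pattern is valid. We verify \eqref{eq:w}.

Let $X'$ be a poset over the pattern. Form a real matrix with rows and columns indexed by~$X'$, with algebraically independent entries in the positions $(y,y')$ with $y'\prec y$, and zeros elsewhere. For a lower ideal $Y\subseteq X'$, the rank of the rows in $Y$ is the largest size of a matching in the bipartite graph $\{(y,y')\in Y\times Y:y'\prec y\}$. By the matching form of Dilworth's theorem \cite{Ful}, this is $|Y|-\wid(Y)$.

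For $A\subseteq X$, let $V(A)$ be the span of the rows in $\tau^{-1}(A)$, and let $\rk(A):=\dim V(A)$. Put $c_x:=\rk(N_x+x)-\rk(N_x)$. Since the pattern is balanced, \eqref{eq:w} becomes
\begin{equation}\label{eq:rk}
\sum_i\rk(A_{S_i})-\sum_j\rk(A_{S'_j})\ \ge\ \sum_x\delta_xc_x\,.
\end{equation}
Choose subspaces $W_x\subseteq V(\{x\})$ of dimension $c_x$ with $W_x\cap V(N_x)=0$, and let $W:=\sum_xW_x$. Let $A$ be a lower ideal, and take a linear extension of $\cP$ that starts with~$A$. All elements before $x$ lie in $N_x$. Adding the subspaces $W_x$ in this order, we get $\dim(V(A)+W)=\rk(A)+\sum_{x\notin A}c_x$. In particular, $\dim W=\sum_xc_x$. Hence the image of $V(A)$ in $V(X)/W$ has dimension $\rk(A)-\sum_{x\in A}c_x$. The hypothesis of the theorem, applied to the images of $V(A_1),\ldots,V(A_n)$, is now exactly \eqref{eq:rk}. \qed

\subsection{Proof of Theorem~\ref{t:mult}}
For the first part, we may assume that $k=2$, by adding empty sets. We use the notation of \S\ref{ss:AD-PP}, and write $Q(v)$, $R(v)$, $d(v)$ for the values at the type of $v\in V$. If $u\to u'$, then $(u,Q(u))\to(u',Q(u)\cap Q(u'))$. Since all $\phi_j(u,Q(u))$ are equal to~$1$, we obtain
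\begin{equation}\label{eq:int}
|R(v)\cap R(w)|\ \le\ |Q(v)\cap Q(w)|\quad\text{whenever }v\Rightarrow w.
\end{equation}

Specifying a monomial of $F$ is the same as specifying all numbers $r_v=|U_v|$. Fix a monomial that occurs in $F$, and a tuple $\xi$ that gives it. Let
\[
\eta^1_v:=\mathbf 1\{\phi_1(v,U_v)\ge\tfrac12\},\qquad\eta^2_v:=\mathbf 1\{\phi_2(v,U_v)>\tfrac12\}.
\]
By \eqref{eq:cert}, this is a pair of $P$-partitions that gives the same monomial in~$G$.

On both sides, the monomial determines all coordinates outside the set $V^*:=\{v:d(v)=2,\ r_v=1\}$. Join $v,w\in V^*$ by an edge if $v\Rightarrow w$. Call a component of this graph \emph{pinned} if it contains some $v$ for which there is $w$ with $d(w)=1$, such that either $w\Rightarrow v$ and $r_w=1$, or $v\Rightarrow w$ and $r_w=0$. Let $c$ be the number of the remaining components.

Exchanging $\eta^1$ and $\eta^2$ on any of these $c$ components violates no relation. Thus the coefficient in $G$ is at least~$2^c$. Now take any tuple that gives the monomial in~$F$. By \eqref{eq:int}, we have $Q(v)=Q(w)$ along every edge, so the singleton $U_v$ is constant on each component. If $w$ pins $v$, then $Q(w)\subset Q(v)$ by \eqref{eq:int}, and this determines~$U_v$. Thus the coefficient in $F$ is at most~$2^c$.

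\smallskip
For the second part, let $T=\{1,2,3\}$, with $u\to u'$ for all $u,u'$. Let $Q_1=Q_2=T$, and let $R_j=T-\{j\}$ for $j=1,2,3$. This pattern has the certificate $\phi_j(u,U)=|U|/2$, and gives a Loomis--Whitney type inequality.

Consider the poset with elements $x_i,y_i$ of type $i$, and with relations $x_i\prec y_{i'}$ for all $i,i'\in T$. Let $t=1$, and consider the monomial $\prod_{x\in X}q_x$. On the left it counts pairs $(\si,1-\si)$ of $P$-partitions. The poset is connected, so $\si$ is constant and the coefficient is~$2$.

Suppose that $(\si_1,\si_2,\si_3)$ gives this monomial on the right. Color $x_i$ with the unique $j\ne i$ such that $\si_j(x_i)=1$, and color $y_i$ with the unique $j\ne i$ such that $\si_j(y_i)=0$. No color appears on both levels, since the $\si_j$ are order-preserving. On the other hand, each level uses at least two of the three colors. This is a contradiction, so the coefficient on the right is~$0$. \qed

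\subsection{Proof of Theorem~\ref{t:eq}}
Both $f$ and $\Oz$ are multiplicative over connected components, so (iii) implies (i) and~(ii). We show that each of (i) and (ii) implies the polynomial identity
\begin{equation}\label{eq:id}
\prod_i\Om_\bq(\oQ_i,1)\ =\ \prod_j\Om_\bq(\oR_j,1).
\end{equation}
If (ii) holds, then $F=G$ identically by \eqref{eq:Har}. Setting $z_{x,0}=1$, $z_{x,1}=q_x$ and $z_{x,s}=0$ for $s\ge2$ gives \eqref{eq:id}.

Suppose (i) holds. Let $x_1,\ldots,x_n$ be a linear extension of the poset, and cut $[0,1)$ into $2n$ equal half-open intervals. For each $x\in X$, take a positive function $w_x$ that is constant on each interval. Let $f_w(Y)$ be the integral of $\prod_{x\in Y}w_x(\si(x))$ over all order-preserving maps $\si:Y\to[0,1)$.

Let $t+1$ tend to infinity through multiples of $2n$, and put $y_{x,s}:=w_x\big(s/(t+1)\big)$. Then $\Om_\by(Y,t)\sim f_w(Y)\,t^{|Y|}$, while $H(\by)$ does not depend on~$t$. Apply \eqref{eq:Har} with all $z_{x,s}=1$. By (i) and \eqref{eq:asy}, the upper bound tends to zero. Therefore, $\prod_if_w(\oQ_i)=\prod_jf_w(\oR_j)$, and by continuity this holds for nonnegative $w$ as well. Now let $w_{x_\ell}$ be equal to $2n$ on the $\ell$-th interval, to $2n\,q_{x_\ell}$ on the $(n+\ell)$-th interval, and to zero elsewhere. Then $f_w(Y)=\Om_\bq(Y,1)$ for all $Y$, and \eqref{eq:id} follows.

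Finally, $\Om_\bq(Y,1)$ is the sum of the monomials $\prod_{x\in U}q_x$ over upper ideals $U$ of~$Y$. It is multilinear, so a nontrivial factorization splits the variables into two nonempty sets $Y'$ and~$Y''$. The monomials of $\emp$ and $Y$ occur, hence so do those of $Y'$ and~$Y''$. Then $Y'$ and $Y''$ are both upper ideals, and $Y$ is disconnected. Thus the polynomials $\Om_\bq(Y,1)$ of nonempty connected subsets are irreducible, and no two are proportional. Unique factorization in \eqref{eq:id} gives~(iii). \qed

\section{Final remarks and open problems}\label{s:fin}

\subsection{}
We do not know which valid patterns satisfy $F\lez G$ with no multiplier. Theorems~\ref{t:Kinser} and~\ref{t:five} give such patterns with many factors, and every sequence of steps \eqref{eq:up} and \eqref{eq:down} between \eqref{eq:in} and \eqref{eq:out} gives another one. We also do not know whether every balanced linear rank inequality holds coefficientwise for sunflowers.

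A certificate with values in $\{0,1\}$ is not sufficient. In the six-element poset above, delete the relation $x_3\prec y_2$, and use the resulting poset as the set of types. The color shared by the two levels can now appear only on $x_3$ and~$y_2$. This forces the colors $(3,3,1)$ on the $x_i$ and $(2,1,2)$ on the~$y_i$. Hence the coefficient is $1$ on the right and $2$ on the left. At the same time, the unique triple $(\si_1,\si_2,\si_3)$ gives a certificate, with $\phi_j(u,U):=\si_j(u)$ for $|U|=1$.

\subsection{}
For skew Young diagrams, Corollary~\ref{c:fund} shows that $s_{\mu_1}\cdots s_{\mu_5}-s_{\la_1}\cdots s_{\la_5}$ is nonnegative in the fundamental basis. It would be interesting to know whether it is Schur positive. This would generalize the Lam--Postnikov--Pylyavskyy inequality \cite{LPP}.

\end{document}
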